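\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bc{\mathbb C}
\def\br{\mathbb R}
\def\n{\mathbf n}
\def\bk{\mathbf k}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\Hnu{\mathcal H_\nu}
\def\ep{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Branching coefficients on the Wallach set]
{Branching coefficients of holomorphic representations on the whole Wallach set}
\author{Claude}
\date{Autonomous unpublished manuscript}

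\keywords{Wallach set, branching law, real bounded symmetric domains,
Segal-Bargmann transform, Jack polynomials, continuous dual Hahn polynomials}

\begin{abstract}
Let $D=H/L$ be an irreducible real bounded symmetric domain and
$\mathbb D=G/K$ its complexification. We decompose under $H$ every unitary
scalar holomorphic representation of $G$, at the discrete as well as the
continuous points of the Wallach set. The exceptional domains are included, and
so are the tensor products of a holomorphic and an antiholomorphic
representation with two independent weights. The Plancherel measure is an
explicit product of Gamma functions on each of finitely many planes. We find in
closed form the coefficients of the spherical functions with respect to the
$L$-invariant polynomials of the Schmid decomposition, and prove that they give
an orthogonal basis for this measure. Apart from the types A and
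$\mathrm D_2$ they are given by multivariable continuous dual Hahn polynomials.
The expansion and the orthogonality relation in type BC hold for arbitrary root
multiplicities, and they yield the Jack polynomial series of the Berezin kernel
in that generality.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=H/L$ be an irreducible real bounded symmetric domain of rank $r$, and let
$\mathbb D=G/K$ be its complexification. The scalar holomorphic discrete series
of $G$ continues to a family of unitary representations $(\pi_\nu,\Hnu)$ with
reproducing kernels $h(z,w)^{-\nu}$. The weight $\nu$ runs over the Wallach set,
which consists of a half line and finitely many points. The $L$-invariant
vectors of $\Hnu$ can be analysed under $K$, which gives a basis of polynomials
$p_\n$, or under $H$, which gives spherical functions $\phi_x$. The two analyses
are related by the \emph{branching coefficients} $\xi_{\n,\nu}$ in the expansion
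\begin{equation}\label{intro}
h(u,u)^{-\nu/2}\phi_x(u)=\sum_\n\xi_{\n,\nu}(x)\,p_\n(u).
\end{equation}

Zhang \cite[Theorem 9.1]{Z02} proved that the $\xi_{\n,\nu}$ describe the
Segal-Bargmann transforms of the $p_\n$, and that they are an orthogonal basis
for the Harish-Chandra measure multiplied by the Berezin symbol. He assumes that
$\mathbb D$ is of tube type and that the root system of $D$ is either
$\mathrm C_r$, with $\nu>\mathsf p-1$, or $\mathrm D_r$ ($r\ge3$), with
$\nu>\frac{\mathsf p}2-1$; here $\mathsf p$ is the genus. In this range
$\pi_\nu|_H$ is equivalent to $L^2(D)$. The coefficients are defined there by a
Rodrigues formula and are recognized, through their weight, as limits of
multivariable Wilson polynomials.

We remove all the assumptions on $D$ and $\nu$. For every $D$ and every point of
the Wallach set we find the Plancherel measure $M$ of $\pi_\nu|_H$, we compute
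the $\xi_{\n,\nu}$, and we prove that those with $p_\n\in\Hnu$ form an
orthogonal basis of $L^2(M)$ (Theorems \ref{main} and \ref{explicit}). The
answer depends on a multiplicity $\theta$ and on three numbers $A,B,C$, which are
affine functions of $\nu$. If they are nonnegative and $\nu$ lies on the open
half line, $M$ lives on $i\br^r$. If one of them, say $A$, is negative, $M$ also
charges the planes on which $l$ of the coordinates take negative values
$$
A+(j-1)\theta+k_1+\dots+k_j\qquad(1\le j\le l,\ k_j\in\mathbb N).
$$
At a discrete Wallach point $M$ is a measure of the same kind in lower rank. For
the root systems B, C and BC the coefficients are indexed by partitions $\mu$,
and up to explicit constants they are the continuous dual Hahn polynomials
$$
S_\mu(x)=\sum_{\kappa\subset\mu}\binom\mu\kappa
\frac{(\alpha)_\mu(\gamma)_\mu}{(\alpha)_\kappa(\gamma)_\kappa}\,I_\kappa(x).
$$
Here $I_\kappa$ is Okounkov's interpolation polynomial, and $\alpha,\gamma$ are
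given in (\ref{abg}). The results on $S_\mu$ hold for arbitrary root
multiplicities. As a consequence we answer the question in
\cite[Section 3]{Z05} about the Jack polynomial series of the Berezin kernel of a
root system of type BC (Corollary \ref{kernel}).

Several cases of the measure $M$ are known. The closest work is that of Neretin
\cite{N02}, who found it for $H=O(p,q)$ and all $\nu$, and indicated the
extension to the other classical series. Rank one is treated by van Dijk and
Hille \cite{DH} and by Sepp\"anen \cite{S1}, symmetric cones at the discrete
points by Merigon and Sepp\"anen \cite{MS}, and minimal representations in
\cite{Z01,S2}. For two different large weights see \cite{Sh,Z00}. Some discrete
components in higher rank are constructed in \cite{Z10}, where the full
decomposition is stated to be unknown. Continuous dual Hahn polynomials of one
variable occur in this context in \cite{N01,S2}. For symmetric cones the
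coefficients are the Meixner-Pollaczek polynomials of \cite{DOZ,FW}. To our
knowledge the following are new: the complete decomposition for all exceptional
domains and for $\pi_{\nu_1}\otimes\overline{\pi_{\nu_2}}$ with arbitrary
Wallach weights, and, in general rank, the closed form of (\ref{intro}) together
with its orthogonality relation on the whole Wallach set.

Our proof does not use the Berezin transform. We show that the Euler operator of
$\mathbb D$ acts on the left side of (\ref{intro}) as a difference operator $\cD$
in $x$. For symmetric cones this idea is in \cite{DOZ,FW}, and in type BC the
operator is a limit of van Diejen's operator for the Wilson polynomials
\cite{vD}. The Plancherel measure must therefore annihilate the range of $\cD$.
We construct a positive measure with this property, by a residue calculus of the
kind used in \cite{Sh,St,N02,HOS} and by a reduction of the rank, and we show
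that there is only one. The unitarizability of the points of its support is then
automatic.

Section 2 fixes the setting, and Section 3 contains the difference equation. The
measure is constructed in Sections 4 and 5. Section 6 is devoted to the
polynomials $S_\mu$. The branching law is proved in Section 7, and the Appendix
tabulates the root data.

The following notation is used throughout.
\begin{itemize}
\item $\mathbb N=\{0,1,\dots\}$, and $\ep_1,\dots,\ep_r$ is the standard basis of
$\bc^r$. For $x\in\bc^r$ we write $x^2=(x_1^2,\dots,x_r^2)$.
\item $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$, and $\Gamma(a\pm b\pm c)$ is the
product of four factors.
\item $W$ is the Weyl group and $\Lambda=\bc[x_1,\dots,x_r]^W$.
\item The \emph{top term} of a polynomial is its homogeneous part of highest
degree.
\end{itemize}

\section{Real bounded symmetric domains and holomorphic representations}

General references for this section are \cite{Loos,FK}. Let $V$ be a simple
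positive real Jordan triple of rank $r$ and dimension $d$. Let $D$ and
$\mathbb D=G/K$ be the unit balls of $V$ and $V_\bc$, with $G$ simply connected.
Let $H\subset G$ and $L\subset K$ be the connected subgroups whose Lie algebras
are the fixed points of the conjugation with respect to $V$. Then $D=H/L$. There
are three classes:
\begin{enumerate}
\item[(I)] $\mathbb D$ is irreducible of rank $r'=r$;
\item[(II)] $\mathbb D$ is irreducible of rank $r'=2r$;
\item[(III)] $D$ is a complex domain of rank $r'=r$, and
$\mathbb D=D\times\overline D$.
\end{enumerate}
Let $a'$, $\mathsf p$ and $h(z,w)$ be the Peirce multiplicity, the genus and the
generic norm of $\mathbb D$ (in class III, of $D$). If $r'=1$ we let $a'$ be any
positive number. Minimal tripotents of $V_\bc$ have norm $1$, and
$\|\cdot\|_\cF$ is the Fock norm on the space $\cP$ of polynomials on $V_\bc$.

\begin{theorem}[see \cite{FK}]\label{FK}
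Let $\mathbb D$ be irreducible. Then $\cP$ is the sum of inequivalent
irreducible $K$-modules $\cP_\n$ of degree $|\n|$, indexed by the partitions $\n$
with at most $r'$ parts. The kernel $h^{-\nu}$ is positive semidefinite exactly
for $\nu$ in the Wallach set
$$
\{0,\tfrac{a'}2,\dots,(r'-1)\tfrac{a'}2\}\cup\big((r'-1)\tfrac{a'}2,\infty\big).
$$
Its Hilbert space $\Hnu$ is the orthogonal sum of those $\cP_\n$ for which
$(\nu)_\n=\prod_j(\nu-\frac{a'}2(j-1))_{n_j}$ is not zero, and
$\|f\|_\cF^2=(\nu)_\n\|f\|_\nu^2$ on each of them.
\end{theorem}

The group $G$ acts unitarily on $\Hnu$ by
$\pi_\nu(g)f=J_{g^{-1}}^{\nu/\mathsf p}\cdot f\circ g^{-1}$. In class III we let
$\nu=(\nu_1,\nu_2)$ be any pair of Wallach points and
$\pi_\nu=\pi_{\nu_1}\otimes\overline{\pi_{\nu_2}}$. Then $\n$ is a pair of
partitions, and $(\nu)_\n$ and $h^{-\nu}$ are products of two factors.

We have $\pi_\nu(l)f=\chi(l)f\circ l^{-1}$ for $l\in L$, with a unitary character
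$\chi$ that is trivial unless $\nu_1\ne\nu_2$ in class III. We call $f$
\emph{$L$-invariant} if $f\circ l=f$ for all $l\in L$. Since $(K,L)$ acts on
$V_\bc$ as a compact symmetric pair, $\dim\cP_\n^L\le1$. When the dimension is
$1$ we choose a generator $p_\n$, with $p_0=1$.

Fix a frame $e_1,\dots,e_r$ of $V$. It determines a maximal split subgroup
$\{a_t:t\in\br^r\}$ of $H$ with $a_t0=\sum_j(\tanh t_j)e_j$. We identify
$u\in\br^r$ with $\sum u_je_j$. The positive restricted roots are among
$t_i-t_j$, $t_i+t_j$ ($i<j$), $t_j$ and $2t_j$, and we denote their
multiplicities by $2\theta_-$, $2\theta_+$, $m_1$ and $m_2$. We distinguish three
types:
\begin{itemize}
\item type A: $\theta_->0=\theta_+=m_1=m_2$, and $W=S_r$;
\item type D: $r\ge2$, $\theta_\pm>0=m_1=m_2$, with $\theta_+=\theta_-$ if
$r\ge3$, and $W=S_r\ltimes\mathbb Z_2^{r-1}$;
\item type BC, which includes B and C: $\theta_+=\theta_->0$, and
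$W=S_r\ltimes\mathbb Z_2^r$.
\end{itemize}
Put $\theta=\frac12(\theta_++\theta_-)$. By the Appendix $\theta$ equals
$\frac{a'}4$, $a'$, $\frac{a'}2$ in the classes I, II, III; for $r=1$ this is its
definition. In the three classes we set, respectively,
\begin{equation}\label{abg}
(\alpha,\beta)=\big(\tfrac\nu2,\tfrac{\nu+1}2\big),\quad
\big(\nu,\nu-\tfrac{a'}2\big),\quad(\nu_1,\nu_2),
\qquad\text{and always}\quad\gamma=\frac d{2r}.
\end{equation}
Note that $\gamma=\frac12(1+m_1+m_2)+(r-1)\theta$. Define $A,B,C$ by
\begin{equation}\label{ABC}
(\alpha,\beta,\gamma)=(A+B,\ A+C,\ B+C)+(r-1)\theta\,(1,1,1).
\end{equation}
Then $B+C>0$, and $(B,C)=(0,\frac12)$ in the types A and D.

\begin{definition}
A real triple $(A,B,C)$ with $B+C>0$ is \emph{regular} if
$\alpha,\beta>(r-1)\theta$, that is, if all its pairwise sums are positive. It
is \emph{singular of rank $n$}, where $n\in\{0,\dots,r-1\}$, if $\alpha=n\theta$
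and $\beta>(n-1)\theta$. In type BC it is also called singular if this holds
after $B$ and $C$, and hence $\alpha$ and $\beta$, are interchanged.
\end{definition}

By (\ref{abg}), weights on the open half line give regular triples, and all
other Wallach weights give singular triples. For example, in class II we have
$\alpha=n\theta$ at $\nu=na'$ and $\beta=n\theta$ at $\nu=(n+\frac12)a'$.

Let $F_x(t)$ be the Heckman-Opdam hypergeometric function with spectral
parameter $2\sum x_jt_j$ for the roots above, taken with the multiplicities
\begin{equation}\label{mult}
2\theta_-,\qquad2\theta_+,\qquad4C-2,\qquad2B-2C+1 .
\end{equation}
When $\chi=1$ these are the multiplicities of $D$. For a function $f$ on $D$ put
$\tilde f(g)=(\pi_\nu(g^{-1})f)(0)$, $g\in H$. Then $f$ is $L$-invariant if and
only if $\tilde f(lgl')=\chi(ll')^{-1}\tilde f(g)$. The spherical functions of $H$
with this equivariance are the $\phi_x$, $x\in\bc^r/W$, where $\phi_x(a_t)$ is
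$F_x(t)$ in the classes I and II, and
$\prod_j(\cosh t_j)^{\nu_1-\nu_2}F_x(t)$ in class III; see
\cite[Part I, Theorem 5.2.2]{HS} and \cite{Sh}. Define $\Phi_x$ on $D$ by
$\tilde\Phi_x=\phi_x$. For $\chi=1$ it is the left side of (\ref{intro}). In all
cases
\begin{equation}\label{Phi}
\Phi_x(u)=\prod_{j=1}^r(1-u_j^2)^{-\alpha}\,F_x(t),\qquad u_j=\tanh t_j .
\end{equation}

\section{A difference equation for the spherical functions}

No group is involved in Sections 3--6. We fix one of the three types, real
numbers $\theta_\pm$ subject to the conditions of that type, and a real triple
$(A,B,C)$, with $(B,C)=(0,\frac12)$ in the types A and D. We define
$\alpha,\beta,\gamma$ by (\ref{ABC}) and, if $B+C>0$, we define $F_x$ and
$\Phi_x$ by (\ref{mult}) and (\ref{Phi}). Put
$$
v_j(x)=\frac{(B+x_j)(C+x_j)}{2x_j(2x_j+1)}
\prod_{k\ne j}\Big(1+\frac{\theta_-}{x_j-x_k}\Big)
\Big(1+\frac{\theta_+}{x_j+x_k}\Big).
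$$
In the types A and D the first fraction is $\frac14$. Our difference operator is
\begin{equation}\label{D}
\cD p(x)=2\sum_{j=1}^r\sum_\pm(A\pm x_j)\,v_j(\pm x)
\big(p(x\pm\ep_j)-p(x)\big).
\end{equation}
In type BC it is symmetric in $A,B,C$.

\begin{lemma}\label{triang}
The operator $\cD$ preserves $\Lambda$. If $q\in\Lambda$ is nonzero and
homogeneous of degree $N$, then
$$
\binom{\cD}Nq=\frac{\cD(\cD-1)\cdots(\cD-N+1)}{N!}\,q
$$
is the unique eigenfunction of $\cD$ in $\Lambda$ with top term $q$, and its
eigenvalue is $N$. There is a unique linear functional $\ell$ on $\Lambda$ with
\begin{equation}\label{ell}
\ell(1)=1,\qquad\ell\circ\cD=0 .
\end{equation}
In type BC, $\cD p$ and $\ell(p)$ are polynomials in $A,B,C$ for fixed $p$.
\end{lemma}

\begin{proof}
For $p\in\Lambda$ the rational function $\cD p$ is $W$-invariant and has at most
simple poles. Hence it has none along a reflecting hyperplane. The only other
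candidates are the hyperplanes $2x_j=\mp1$ in type BC, and there
$p(x\pm\ep_j)=p(x)$. So $\cD p\in\Lambda$. Along a generic ray $v_j$ tends to
$\frac14$. Thus $\cD q-\sum x_j\partial_jq=\cD q-Nq$ has degree less than $N$. It
follows that $\prod_{k=0}^N(\cD-k)$ annihilates the elements of degree at most
$N$. This gives the remaining assertions, with
$\ell(p)=\prod_{k=1}^N(1-\cD/k)\,p$ when $\deg p\le N$.
\end{proof}

We recall three facts about $F_x(t)$. First, it is $W$-invariant in $x$ and in
$t$, it is entire in $x$ and analytic in $t\in\br^r$, and $F_x(0)=1$. In type BC
it is also analytic in $(B,C)$ for $B+C>0$; see \cite{HS} and
\cite[Sections 1, 2]{HOS}. Second, let
$$
\cL=\frac14\Big(\sum_j\partial_{t_j}^2+
\sum_{\varsigma>0}m_\varsigma\coth\varsigma(t)\,\partial_\varsigma\Big),
$$
where $\varsigma$ runs over the positive roots with the multiplicities
(\ref{mult}). Then, with a constant $c_0$ independent of $x$,
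\begin{equation}\label{lap}
\cL F_x=\Big(\sum_jx_j^2-c_0\Big)F_x .
\end{equation}
Third, with $Z=\sum_j\sinh^2t_j$, there is the formula of Cherednik and Chalykh
\begin{equation}\label{pieri}
ZF_x=\sum_{j,\pm}v_j(\pm x)\,(F_{x\pm\ep_j}-F_x).
\end{equation}
In type BC this is the first of the equations in \cite[Theorem 2]{vDE}. In the
types A and D the weights $\pm\ep_j$ are minuscule, and \cite[Theorem 1]{vDE},
applied to each irreducible factor, gives
$\sum_{j,\pm}4v_j(\pm x)F_{x\pm\ep_j}=\sum_{j,\pm}e^{\pm2t_j}F_x$. Subtracting
$F_x$ times the value of this identity at $t=0$ gives (\ref{pieri}).

\begin{proposition}\label{diffeq}
Let $E=\sum u_j\partial_{u_j}$, and let $\cD$ act in $x$. Then
$\cD\Phi_x=E\Phi_x$.
\end{proposition}

\begin{proof}
We have $E=\frac12\sum\sinh2t_j\,\partial_{t_j}$, so that
$\cL(Zf)=Z\cL f+Ef+(\cL Z)f$. The identity
$\coth(t_i\pm t_j)(\sinh2t_i\pm\sinh2t_j)=\cosh2t_i+\cosh2t_j$ gives
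$$
\cL Z=r\gamma+\big(1+2B+2(r-1)\theta\big)Z=r\gamma+(1+2\alpha-2A)Z .
$$
Apply $\cL-\sum x_j^2+c_0$ to (\ref{pieri}). By (\ref{lap}) the result is
$$
\big(E+r\gamma+(1+2\alpha-2A)Z\big)F_x
=\sum_{j,\pm}(1\pm2x_j)\,v_j(\pm x)\,F_{x\pm\ep_j}.
$$
At $t=0$ this says $r\gamma=\sum_{j,\pm}(1\pm2x_j)v_j(\pm x)$. Subtract
$r\gamma F_x$ and add $2A-1$ times (\ref{pieri}). We obtain
$(E+2\alpha Z)F_x=\cD F_x$. This is the claim, because $E$ multiplies
$\prod(1-u_j^2)^{-\alpha}$ by $2\alpha Z$.
\end{proof}

\section{The orthogonality measure: regular parameters}

We look for a positive measure that represents $\ell$ on the set
$$
\cX=\{x\in\bc^r:\ -\bar x\in Wx\}/W .
$$
For a regular triple its part on $i\br^r$ will have a density proportional to
\begin{equation}\label{w}
\begin{split}
w(x)={}&\prod_{j=1}^r
\frac{\Gamma(A\pm x_j)\Gamma(B\pm x_j)\Gamma(C\pm x_j)}{\Gamma(\pm2x_j)}\\
&\times\prod_{i<j}
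\frac{\Gamma(\theta_-\pm(x_i-x_j))\,\Gamma(\theta_+\pm(x_i+x_j))}
{\Gamma(\pm(x_i-x_j))\,\Gamma(\pm(x_i+x_j))}.
\end{split}
\end{equation}
In the types A and D the $j$th factor of the first product is
$4\pi\Gamma(A\pm x_j)$. By Stirling's formula $w$ is bounded on $i\br^r$ by a
polynomial times $e^{-\pi\sum|\operatorname{Im}x_j|}$. The same kind of bound
holds for all the integrands in this section, in vertical strips away from their
poles and locally uniformly in $A$. This justifies the shifts of contours below.

\begin{lemma}\label{sym}
Suppose that $A>0$ and, in type BC, that $B,C>0$. Then
$\ell(p)=\int_{i\br^r}pw\big/\int_{i\br^r}w$, and
\begin{equation}\label{symm}
\ell(q\,\cD p)=\ell(p\,\cD q),\qquad p,q\in\Lambda .
\end{equation}
In type BC the identity (\ref{symm}) holds for all $A,B,C$.
\end{lemma}

\begin{proof}
Let $f_j=(A+x_j)v_jw$. It is obtained from $w$ by replacing $x_j$ by $x_j+1$ in
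those Gamma factors in which $x_j$ has a plus sign. So $f_j$ has no pole for
$-1\le\re x_j\le0$ when the other variables are imaginary, and
$f_j(x-\ep_j)=f_j(-x)$. Shifting $x_j$ by $1$ in the terms of (\ref{D}) with the
lower sign, we get
$$
\int_{i\br^r}q\,(\cD p)\,w=-2\sum_j\int_{i\br^r}f_j(x)
\big(p(x+\ep_j)-p(x)\big)\big(q(x+\ep_j)-q(x)\big).
$$
The right side is symmetric in $p,q$ and vanishes for $q=1$. The last assertion
follows because both sides of (\ref{symm}) are polynomials in $A,B,C$.
\end{proof}

This covers all regular triples of the types A and D. For them we let $M$ be the
image in $\cX$ of the probability measure on $i\br^r$ proportional to $w$.

Now consider a regular triple of type BC. Since $\ell$ is symmetric in $A,B,C$,
we permute them so that $A$ is the smallest. Then
\begin{equation}\label{range}
B,C>0,\qquad A>-\min(B,C).
\end{equation}
For $\bk=(k_1,\dots,k_l)\in\mathbb N^l$, $0\le l\le r$, put
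\begin{equation}\label{s}
s_j=A+(j-1)\theta+k_1+\dots+k_j\qquad(0\le j\le l).
\end{equation}
Call $\bk$ \emph{admissible} if $l=0$ or $s_l<0$. There are finitely many such
sequences. With $n=r-l$, define
$$
\psi_j(z)=\Gamma(B\pm z)\Gamma(C\pm z)\prod_{i=1}^j(s_i^2-z^2)
\frac{\Gamma(\theta-s_i\pm z)}{\Gamma(1+k_i-s_i\pm z)},
$$
\begin{equation}\label{wk}
\begin{split}
w_\bk(x_1,\dots,x_n)={}&\prod_{j=1}^l
\frac{-2s_j\,\psi_{j-1}(s_j)}{k_j!\,\Gamma(1+k_j-2s_j)}\
\prod_{j=1}^n\frac{\Gamma(\theta+s_l\pm x_j)\,\psi_l(x_j)}{\Gamma(\pm2x_j)}\\
&\times\prod_{1\le i<j\le n}
\frac{\Gamma(\theta\pm x_i\pm x_j)}{\Gamma(\pm x_i\pm x_j)},
\end{split}
\end{equation}
\begin{equation}\label{J}
J_\bk(p)=\frac1{(4\pi)^nn!}\int_{\br^n}p(iy,s_1,\dots,s_l)\,w_\bk(iy)\,dy,
\qquad J=\sum_{\bk\text{ admissible}}J_\bk .
\end{equation}
Thus $w_\emptyset=w$, and $J_\bk$ is a point mass when $l=r$.

\begin{proposition}\label{regular}
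Under (\ref{range}), each $J_\bk$ with $\bk$ admissible is a nonzero finite
positive measure on $\cX$, and $M=J/J(1)$ represents $\ell$.
\end{proposition}

\begin{proof}
We have $A\le s_1<\dots<s_l<0$, and so $B\pm s_j>0$ and $C\pm s_j>0$. Hence every
factor of the first product in (\ref{wk}) is finite and positive. For imaginary
$x_j$ the other factors are continuous, and positive almost everywhere. (A double
pole of $\Gamma(\theta+s_l\pm x_j)$ at $0$ is cancelled by $\Gamma(\pm2x_j)$.)
This proves the first assertion.

Fix $B,C$ and $p\in\Lambda$. For $A>0$ only $\emptyset$ is admissible, and
$J(p)=J(1)\ell(p)$ by Lemma \ref{sym}. It therefore suffices to prove that $J(p)$
is real analytic in $A$ on the interval (\ref{range}).

Fix $A_0$ in this interval. Let $A=A_0+\tau$ with $|\tau|<\delta$ and $\delta$
small. The admissible sequences are those admissible at $A_0$ and, if $\tau<0$,
also the nonempty ones whose last point (\ref{s}) equals $\tau$. The latter have
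the form $\bk^+=(\bk,k)$, where $\bk$ is admissible at $A_0$ and $k$ is
determined by $\bk$. If $\bk$ has no such extension, then $w_\bk$ is holomorphic
in the region $|\tau|<\delta$, $|\re x_j|\le\delta$, and $J_\bk(p)$ is analytic.

Suppose that $\bk^+$ exists, so that $\theta+s_l=\tau-k$. In the same region the
only poles of $w_\bk$ are $x_j=\pm\tau$, whereas $w_{\bk^+}$ is holomorphic and
vanishes for $\tau=0$. For $\tau\ne0$ we have
$$
-\Res_{z=\tau}\frac{\Gamma(\tau-k\pm z)}{\Gamma(\pm2z)}
=\frac{-2\tau}{k!\,\Gamma(1+k-2\tau)},\qquad
\frac{\Gamma(\tau-k\pm z)}{\Gamma(\pm\tau\pm z)}
=\frac{\tau^2-z^2}{\Gamma(1+k-\tau\pm z)}.
$$
Since $w_\bk$ is even in $x_n$, these identities give
$$
\Res_{x_n=\pm\tau}w_\bk=\mp w_{\bk^+}.
$$
Let $J_\bk^\delta(p)$ be the integral (\ref{J}) with $iy$ replaced by
$(\delta,\dots,\delta)+iy$. It is analytic in $\tau$. Move the $n$ contours back
to the imaginary axis one at a time. Each crosses one pole, at $|\tau|$, and the
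residue is holomorphic in the other variables. By symmetry the $n$ residue terms
are equal, so
$$
J_\bk^\delta(p)=J_\bk(p)-\tfrac12\operatorname{sgn}(\tau)\,J_{\bk^+}(p).
$$
This holds for $\tau=0$ too, as there is then no pole. The contribution of $\bk$
and $\bk^+$ to $J(p)$ is $J_\bk(p)$ for $\tau\ge0$ and $J_\bk(p)+J_{\bk^+}(p)$ for
$\tau<0$. In both cases it equals the analytic function
$J_\bk^\delta(p)+\frac12J_{\bk^+}(p)$.
\end{proof}

\begin{remark}
For $A,B,C>0$ the total mass is a limit case of Gustafson's integral \cite{Gu}:
$$
J(1)=\prod_{j=0}^{r-1}\frac{\Gamma((j+1)\theta)}{\Gamma(\theta)}\,
\Gamma(A+B+j\theta)\,\Gamma(A+C+j\theta)\,\Gamma(B+C+j\theta).
$$
By the analyticity just proved, this holds for all regular triples.
\end{remark}

\section{The orthogonality measure: singular parameters}

Let $(A,B,C)$ be singular of rank $n$, with $B$ and $C$ interchanged if necessary
so that $\alpha=n\theta$. Put $m=r-n$, so that $A+B+(m-1)\theta=0$. Define
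\begin{equation}\label{derived}
\begin{gathered}
\iota(x_1,\dots,x_n)=(x_1,\dots,x_n,\ A,\ A+\theta_-,\ \dots,\ A+(m-1)\theta_-),\\
(A',B',C')=(A+m\theta_-,\ B+m\theta_+,\ C).
\end{gathered}
\end{equation}
We regard $(A',B',C')$ as a triple of rank $n$ with the same $\theta_\pm$ (which
play no role if $n\le1$). It is taken to be of type A if the given triple is, and
of type BC otherwise. It is regular. Indeed $A'+B'=(m+1)\theta$ and $B'+C'>0$.
Moreover $A'+C'=\beta-(n-1)\theta$ in type BC, while $A'>0$ in the types A and D
if $n\ge1$. Let $\cD'$ and $M'$ be its operator and its measure from Section 4.
For $n=0$ the triple is irrelevant; we let $\cD'=0$ and let $M'$ be the unit
mass.

\begin{proposition}\label{singular}
We have $(\cD p)\circ\iota=\cD'(p\circ\iota)$ for $p\in\Lambda$. The image $M$ of
$M'$ under $\iota$ is a probability measure on $\cX$ that represents $\ell$.
\end{proposition}

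\begin{proof}
Write $s_i=A+(i-1)\theta_-$ for the frozen coordinates. Leave aside for the moment
type $\mathrm D_r$ with $r\ge3$. In type BC both sides are polynomials in $A$
once we put $B=-A-(m-1)\theta$, so we may take $A$ generic. Then no denominator
in (\ref{D}) vanishes identically on the image of $\iota$.

All shifts of the frozen coordinates have coefficient zero there. For the
downward shift of $s_1$ this is due to the factor $A-s_1$. For the downward shift
of $s_{i+1}$ and the upward shift of $s_i$, $i<m$, it is due to the factor
$1+\theta_-/(s_i-s_{i+1})$. For the upward shift of $s_m$ the vanishing factor is
$B+s_m$ in type BC. It is $A+s_m$ in type A and in type $\mathrm D_2$ with $m=1$,
and it is $1+\theta_+/(s_1+s_2)$ in type $\mathrm D_2$ with $m=2$.

For a free coordinate $z$ the product over the frozen ones telescopes:
$$
(A+z)(B+z)\prod_{i=1}^m\frac{z-s_i+\theta_-}{z-s_i}\cdot
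\frac{z+s_i+\theta_+}{z+s_i}=(A'+z)(B'+z).
$$
This proves the identity in these cases.

In type $\mathrm D_r$, $r\ge3$, the space $\Lambda$ is the sum of its elements
that are even in all variables and of those that are odd in all variables. The
operator $\cD$ commutes with sign changes, so it preserves both summands. On the
first we are in type BC with $(B,C)=(0,\frac12)$. The second vanishes on the
image of $\iota$, because $s_m=0$.

It follows that $p\mapsto\int p\circ\iota\,dM'$ satisfies (\ref{ell}). Finally,
$\iota$ maps the support of $M'$ into $\cX$. In type BC each coordinate is real
or imaginary. In type A the set $\{s_i\}$ is symmetric about $0$. In type D one
of the $s_i$ is $0$, or else $r=m=2$ and $-1\in W$.
\end{proof}

The measure $M$ is now defined for every regular or singular triple.

\begin{theorem}\label{measure}
For a regular or singular triple, $M$ is the only positive measure on $\cX$ that
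represents $\ell$, and $\Lambda$ is dense in $L^2(M)$.
\end{theorem}

\begin{proof}
Choose generators $P_1,\dots,P_r$ of $\Lambda$ that are real on $i\br^r$. Then
$\overline{P_j(x)}=P_j(-\bar x)$, so the $P_j$ identify $\cX$ with $\br^r$ and
$\Lambda$ with the polynomials on $\br^r$. On the support of $M$ the real part of
$x$ is bounded, and $\int e^{|x|}dM<\infty$. For large $R$ the real polynomial
$Q=R-\sum x_j^2$ satisfies $|x|^2\le Q\le R+|x|^2$ on this support.

Let $f\in L^2(M)$ be orthogonal to $\Lambda$, and let $p\in\Lambda$. The function
$\tau\mapsto\int p\bar f\cos(\tau\sqrt Q)\,dM$ is holomorphic in a strip around
$\br$, and all its derivatives vanish at $0$. So it is zero. By the injectivity
of the cosine transform, $\int_{Q\le N}p\bar f\,dM=0$ for every $N$. This
integral is over a compact set, and $p$ is arbitrary. Hence $f=0$ by the
Weierstrass theorem, and $\Lambda$ is dense.

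Let $P=\prod_j(P_j-z_j)$ with $z_j\notin\br$. The same argument applies to the
measure $|P|^2M$. Hence there are $q_k\in\Lambda$ with
$\int|Pq_k-1|^2dM\to0$. If $M_1$ also represents $\ell$, then these integrals are
the same for $M_1$. As $|P|$ is bounded below, $q_k\to1/P$ both in $L^2(M)$ and
in $L^2(M_1)$. Thus $\int P^{-1}dM=\int P^{-1}dM_1$. The two measures have the
same Stieltjes transform, so they are equal.
\end{proof}

\section{The expansion coefficients: Type BC}

In this section the type is BC and $B+C>0$. Partitions have at most $r$ parts,
and $\mu\succ\kappa$ means that $\mu$ is obtained from $\kappa$ by adding one box.
The box $(i,j)$ has content $j-1-(i-1)\theta$. We write $c(\mu)$ for the sum of
the contents of $\mu$, and we put $(z)_\mu=\prod_i(z-(i-1)\theta)_{\mu_i}$.
Quotients $(z)_\mu/(z)_\kappa$ with $\kappa\subset\mu$ are polynomials in $z$.

Let $\Omega_\mu(y)$ be the Jack polynomial with parameter $1/\theta$ in the
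convention of \cite{Mac}, normalized by $\Omega_\mu(1,\dots,1)=1$. Its monomial
coefficients are nonnegative. Define $d_\mu$ and $\binom\mu\kappa$ by
$$
e^{\mathsf e}=\sum_\mu d_\mu\Omega_\mu(y),\qquad
\Omega_\mu(1+y_1,\dots,1+y_r)=\sum_{\kappa\subset\mu}\binom\mu\kappa\Omega_\kappa(y),
$$
where $\mathsf e=y_1+\dots+y_r$. Explicitly,
$$
d_\mu=\frac{(r\theta)_\mu}{\prod_{(i,j)\in\mu}
\big(\mu_i-j+1+\theta(\mu_j'-i)\big)\big(\mu_i-j+\theta(\mu_j'-i+1)\big)} .
$$
With $\partial_j=\partial/\partial y_j$, consider the operators
$$
E_i=\sum_jy_j^i\partial_j,\qquad
\square_i=\sum_jy_j^i\Big(\partial_j^2+\sum_{k\ne j}
\frac{2\theta}{y_j-y_k}\partial_j\Big),\qquad
T=\tfrac12\square_2-(r-1)\theta E_1 .
$$
It is known \cite{Mac,La,Ka} that $\binom\mu\kappa>0$ for $\mu\succ\kappa$, and
that
\begin{equation}\label{jack}
T\Omega_\mu=c(\mu)\Omega_\mu,\qquad
e^{\mathsf e}\,d_\kappa\Omega_\kappa=
\sum_{\mu\supset\kappa}\binom\mu\kappa d_\mu\Omega_\mu .
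\end{equation}
In particular
\begin{equation}\label{step}
\mathsf e\,d_\kappa\Omega_\kappa=\sum_{\mu\succ\kappa}\binom\mu\kappa d_\mu\Omega_\mu,
\qquad E_0\Omega_\mu=\sum_{\kappa\prec\mu}\binom\mu\kappa\Omega_\kappa .
\end{equation}
Direct differentiation gives
\begin{equation}\label{comm}
\begin{gathered}
[T,\mathsf e]=E_2,\qquad[T,E_2]=\square_3+\big(1-2(r-1)\theta\big)E_2,\\
[E_0,T]=\square_1-(r-1)\theta E_0 .
\end{gathered}
\end{equation}

Let $I_\mu\in\Lambda$ be Okounkov's interpolation polynomial. It has top term
$\Omega_\mu(x^2)$ and vanishes at the points
$x^\lambda=(\lambda_j+B+(r-j)\theta)_{j=1}^r$ for all partitions
$\lambda\not\supset\mu$. It depends polynomially on $B$ and is an explicit sum
over tableaux \cite[Propositions 2.1, 2.2]{OO}. Define
\begin{equation}\label{S}
S_\mu(x)=S_\mu(x;A,B,C)=\sum_{\kappa\subset\mu}\binom\mu\kappa
\frac{(\alpha)_\mu(\gamma)_\mu}{(\alpha)_\kappa(\gamma)_\kappa}\,I_\kappa(x).
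\end{equation}
For $r=1$ this is the continuous dual Hahn polynomial
$(\alpha)_\mu(\gamma)_\mu\,{}_3F_2(-\mu,B+x,B-x;\alpha,\gamma;1)$. In general it
is the analogue of the binomial formula for Koornwinder polynomials \cite{Ok}.

\begin{proposition}\label{gen}
The Taylor series of $\Phi_x$ at $0$ is
\begin{equation}\label{genf}
\Phi_x(u)=\sum_\mu\frac{d_\mu}{(\gamma)_\mu}\,S_\mu(x)\,\Omega_\mu(u^2).
\end{equation}
The polynomial $S_\mu$ is the eigenfunction of $\cD$ with top term
$\Omega_\mu(x^2)$. In particular it is symmetric in $A,B,C$.
\end{proposition}

\begin{proof}
We first show that, as a Taylor series,
\begin{equation}\label{binom}
F_x(t)=\sum_\kappa\frac{d_\kappa}{(\gamma)_\kappa}\,I_\kappa(x)\,
\Omega_\kappa(\sinh^2t_1,\dots,\sinh^2t_r).
\end{equation}
By analyticity in $(B,C)$ we may assume that the multiplicities (\ref{mult}) are
positive. At the points $x=x^\lambda$, (\ref{binom}) is the binomial formula for
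Jacobi polynomials \cite[Proposition 2.3, Remark 2.5]{OO}. These points are
Zariski dense. So it remains to see that the homogeneous Taylor components
$F_x^{(N)}$ are polynomials in $x$.

The Cherednik operators $Y_j$ satisfy $q(Y)F_x=q(2x)F_x$ for $q\in\Lambda$
\cite{Op}. Each $Y_j$ is a Dunkl operator plus an operator that does not lower
the order of vanishing at $0$. Take $q$ homogeneous of degree $N$ and evaluate at
$0$. Then the Dunkl pairing of $q$ with $F_x^{(N)}$ equals $q(2x)$ plus a fixed
linear function of $F_x^{(0)},\dots,F_x^{(N-1)}$. The pairing is positive
definite \cite{Du}, so the claim follows by induction on $N$.

Now put $y=u^2$, so that $\sinh^2t_j=y_j/(1-y_j)$. By polynomiality we may take
$\alpha$ generic. By (\ref{step}), the operator
$E_2+\alpha\mathsf e=[T,\mathsf e]+\alpha\mathsf e$ has the same matrix in the
basis $(\alpha)_\mu d_\mu\Omega_\mu$ as $\mathsf e$ has in the basis
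$d_\mu\Omega_\mu$. Its exponential sends $f(y)$ to
$\prod(1-y_j)^{-\alpha}f(\frac y{1-y})$. Hence (\ref{jack}) gives
\begin{equation}\label{mob}
\prod_j(1-y_j)^{-\alpha}\,(\alpha)_\kappa d_\kappa
\Omega_\kappa\Big(\frac y{1-y}\Big)
=\sum_{\mu\supset\kappa}\binom\mu\kappa(\alpha)_\mu d_\mu\Omega_\mu(y).
\end{equation}
Together with (\ref{binom}) this proves (\ref{genf}). The top term of $S_\mu$ is
that of $I_\mu$, and $\cD S_\mu=2|\mu|S_\mu$ by Proposition \ref{diffeq}.
\end{proof}

For $A,B,C>0$ the next orthogonality relation corresponds to a limit case of the
one in \cite{vD}. We prove it directly for all parameters.

\begin{theorem}\label{orth}
For every regular or singular triple of type BC, and every $\theta>0$,
$$
\int_\cX S_\mu S_\lambda\,dM=\delta_{\mu\lambda}\,
\frac{(\alpha)_\mu(\beta)_\mu(\gamma)_\mu}{d_\mu}.
$$
The $S_\mu$ with $(\alpha)_\mu(\beta)_\mu\ne0$ form an orthogonal basis of
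$L^2(M)$.
\end{theorem}

\begin{proof}
In the variables $z_j=\sinh^2t_j$ the operator $\cL$ is
$\square_1+\square_2+(B+C)E_0+(2B+1)E_1$. Substitute $z=y/(1-y)$. Conjugation by
$\prod(1-y_j)^{-\alpha}$ then replaces $\partial_j$ by
$\partial_j-\alpha/(1-y_j)$. With $\sigma=\alpha+\beta+1-2(r-1)\theta$, equation
(\ref{lap}) becomes
$$
\Big(\sum_jx_j^2-c_0\Big)\Phi_x=(\cL_-+\cL_0+\cL_+)\Phi_x,
$$
where, by (\ref{comm}),
\begin{align*}
\cL_-&=\square_1+(B+C)E_0=[E_0,T]+\gamma E_0,\\
\cL_0&=-2\square_2-(B+C+\sigma)E_1-r\alpha\gamma,\\
\cL_+&=\square_3+\sigma E_2+\alpha\beta\,\mathsf e
=[T,[T,\mathsf e]]+(\alpha+\beta)[T,\mathsf e]+\alpha\beta\,\mathsf e .
\end{align*}
Write $X=\sum x_j^2$ and $\Pi_\mu=(\alpha)_\mu(\beta)_\mu(\gamma)_\mu$. Insert
(\ref{genf}) and compare the coefficients of $\Omega_\kappa$ by means of
(\ref{jack}) and (\ref{step}). This gives
\begin{equation}\label{rec}
XS_\kappa=\sum_{\mu\succ\kappa}\binom\mu\kappa\frac{d_\mu}{d_\kappa}S_\mu
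+b_\kappa S_\kappa
+\sum_{\eta\prec\kappa}\binom\kappa\eta\frac{\Pi_\kappa}{\Pi_\eta}S_\eta,
\end{equation}
where $b_\kappa+4c(\kappa)$ depends only on $|\kappa|$.

Put $g_{\mu\lambda}=\ell(S_\mu S_\lambda)$. By (\ref{symm}) it is zero if
$|\mu|\ne|\lambda|$. We prove
$g_{\mu\lambda}=\delta_{\mu\lambda}\Pi_\mu/d_\mu$ by induction on
$|\mu|=|\lambda|$, starting from $g_{00}=1$. Computing $\ell(XS_\mu S_\lambda)$
from (\ref{rec}) in two ways shows that $g_{\mu\lambda}=0$ unless
$c(\mu)=c(\lambda)$. So suppose $c(\mu)=c(\lambda)$, and choose $\kappa\prec\mu$.
The boxes that can be added to $\kappa$ have distinct contents. Hence $\mu$ is
the only partition $\succ\kappa$ with content sum $c(\lambda)$. Computing
$\ell(XS_\kappa S_\lambda)$ in two ways, and using the induction hypothesis, we
get
$$
\binom\mu\kappa\frac{d_\mu}{d_\kappa}\,g_{\mu\lambda}
=\sum_{\eta\prec\lambda}\binom\lambda\eta\frac{\Pi_\lambda}{\Pi_\eta}\,g_{\kappa\eta}
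=\delta_{\mu\lambda}\binom\mu\kappa\frac{\Pi_\mu}{d_\kappa}.
$$
This completes the induction. The $S_\mu$ are real on $\cX$ and span $\Lambda$,
so the theorem follows from Theorem \ref{measure}.
\end{proof}

\begin{corollary}\label{kernel}
For a regular triple and $u,u'\in(-1,1)^r$,
$$
\int_\cX\Phi_x(u)\Phi_x(u')\,dM(x)=\sum_\mu
\frac{(\alpha)_\mu(\beta)_\mu}{(\gamma)_\mu}\,d_\mu\,
\Omega_\mu(u^2)\,\Omega_\mu(u'^2).
$$
\end{corollary}

\begin{proof}
The coefficient of $\Omega_\mu$ in (\ref{genf}) has squared $L^2(M)$-norm
$N_\mu=(\alpha)_\mu(\beta)_\mu d_\mu/(\gamma)_\mu$. The quotient
$(\beta)_\mu/(\gamma)_\mu$ grows at most polynomially, and
$\sum(\alpha)_\mu d_\mu\tau^{|\mu|}=(1-\tau)^{-r\alpha}$ by (\ref{mob}). So
$\sum N_\mu^{1/2}\tau^{|\mu|}<\infty$ for $0\le\tau<1$. Since
$|\Omega_\mu(y)|\le\max_j|y_j|^{|\mu|}$, the series (\ref{genf}) converges in
$L^2(M)$. For almost every $x$ it also converges locally uniformly on the unit
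polydisc, and then its sum is $\Phi_x$ on $(-1,1)^r$ by analyticity. Now apply
Parseval's formula.
\end{proof}

For positive multiplicities and large $\alpha$, the left side is the reduced
Berezin kernel $L(t,s)$ whose expansion is asked for in \cite[Section 3]{Z05}.

\section{Segal-Bargmann transform and the branching law}

We return to the setting of Section 2. If $\phi_x$ is positive definite, then
$x\in\cX$, and $\phi_x(g)=\langle\eta_x,\sigma_x(g)\eta_x\rangle$ for an
irreducible unitary representation $\sigma_x$ of $H$ and a unit vector $\eta_x$.
This vector spans the subspace on which $L$ acts by $\chi$. Put $\omega=2$ in
class I and $\omega=1$ in the classes II and III, so that $\|e_j\|^2=2/\omega$.
Let $p_\n^*\in\Lambda$ be the polynomial with
$p_\n^*(x)=\overline{p_\n(\omega x)}$ for $x\in\br^r$.

\begin{theorem}\label{main}
Let $D=H/L$ be any irreducible real bounded symmetric domain and $\nu$ any point
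of the Wallach set (in class III, any pair of points). Let $M$ be the measure of
Sections 4 and 5 for the triple given by (\ref{abg}) and (\ref{ABC}).
\begin{enumerate}
\item The function $\phi_x$ is positive definite for all $x$ in the support of
$M$, and $\pi_\nu(g)1\mapsto(\sigma_x(g)\eta_x)_x$ extends to a unitary
equivalence
$$
\pi_\nu|_H\simeq\int_\cX^\oplus\sigma_x\,dM(x).
$$
It sends $f\in\Hnu^L$ to $(\cU f(x)\eta_x)_x$, where $\cU:\Hnu^L\to L^2(M)$ is
unitary.
\item For every $x\in\bc^r$ the function $\Phi_x$ extends holomorphically to
$\mathbb D$, and
\begin{equation}\label{xi}
\Phi_x(z)=\sum_\n\xi_{\n,\nu}(x)\,p_\n(z),\qquad
\xi_{\n,\nu}=\frac1{\|p_\n\|_\cF^2}\binom{\cD}{|\n|}p_\n^* .
\end{equation}
Grouped by degree, the series converges locally uniformly on $\mathbb D$.
\item If $(\nu)_\n\ne0$, then
$\cU p_\n=\|p_\n\|_\nu^2\,\overline{\xi_{\n,\nu}}$. The corresponding polynomials
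$\|p_\n\|_\nu\,\xi_{\n,\nu}$ form an orthonormal basis of $L^2(M)$. If
$(\nu)_\n=0$, then $\xi_{\n,\nu}$ vanishes on the support of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The coefficients.} Define $\xi_\n=\xi_{\n,\nu}$ by the Taylor series of
$\Phi_x$ at $0$. Harish-Chandra's integral for $\phi_x$ (for $\chi\ne1$ see
\cite{Sh}) has the form
$$
\Phi_x(u)=\int\varphi(l^{-1}u)\exp\Big(2\sum_jx_j\varphi_j(l^{-1}u)\Big)dl .
$$
Here $l$ runs over the compact image of $L$ in $GL(V)$. The functions $\varphi$
and $\varphi_j$ are analytic and independent of $x$, and $\varphi(0)=1$. The
$\varphi_j$ are the coordinates of the Iwasawa projection, so
$2\varphi_j(u)=\omega(u,e_j)+O(|u|^2)$. Hence the component of $\Phi_x$ of degree
$N$ in $u$ is a polynomial of degree at most $N$ in $x$. Its part of degree $N$
in $x$ is the corresponding component of
\begin{equation}\label{fock}
\int e^{(u,\,l\omega x)}dl=\sum_\n\frac{p_\n(u)\,p_\n^*(x)}{\|p_\n\|_\cF^2},
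\qquad x\in\br^r,
\end{equation}
which is the reproducing kernel of the $L$-invariant part of the Fock space. Thus
$\xi_\n\in\Lambda$ has top term $p_\n^*/\|p_\n\|_\cF^2$. By Chevalley's theorem
the restrictions of the $p_\n$ to $\br^r$ are a basis of the $W$-invariant
polynomials. So the $\xi_\n$ are a basis of $\Lambda$, and
$\cD\xi_\n=|\n|\xi_\n$ by Proposition \ref{diffeq}. Lemma \ref{triang} now gives
the formula for $\xi_\n$, and also $\ell(\xi_\n)=\delta_{\n0}$.

\emph{The measure.} The vector $\pi_\nu(g)1$ is a nonzero multiple of the
reproducing kernel at $g0$, and a holomorphic function that vanishes on $D$ is
zero. Hence $1$ is cyclic for $H$. We apply the Bochner-Godement theorem
\cite[Chapter 9]{Wo} to $\tilde1(g)=\langle1,\pi_\nu(g)1\rangle$. (If $\chi\ne1$,
we apply it to the Gelfand pair formed by $H\times U(1)$ and the graph of
$\chi^{-1}$, both divided by the part of this graph over the centre of $H$.) It
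gives assertion (1) with some probability measure $M_1$ on $\cX$ in place of $M$.
For $f\in\Hnu^L$ we then have
$$
\tilde f(g)=\langle f,\pi_\nu(g)1\rangle=\int\cU f(x)\,\phi_x(g)\,dM_1(x).
$$
The function $x\mapsto\overline{\phi_x(g)}$ is the image under $\cU$ of the
projection of $\pi_\nu(g)1$ to $\Hnu^L$. Since $1$ is a smooth vector, it depends
smoothly on $g$ as an element of $L^2(M_1)$. So we may differentiate under the
integral sign. It follows that $\xi_\n\in L^2(M_1)$, and that
\begin{equation}\label{coef}
\text{the coefficient of $p_\n$ in $f$ is }\int\cU f\cdot\xi_\n\,dM_1 .
\end{equation}
Taking $f=1$ we get $\int\xi_\n\,dM_1=\delta_{\n0}$. Thus $M_1$ represents
$\ell$, and $M_1=M$ by Theorem \ref{measure}. This proves (1).

By Theorem \ref{FK} the coefficient in (\ref{coef}) is
$\langle f,p_\n\rangle_\nu/\|p_\n\|_\nu^2$ if $(\nu)_\n\ne0$, and it is $0$
otherwise. Since $\cU$ is unitary, (3) follows.

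\emph{The extension to $\mathbb D$} (compare \cite{KS}). Fix $x$. Adding $\tau$
to $\nu$ (in class III, to both weights) multiplies $\Phi_x$ by a power of
$h(u,u)$, which extends to a holomorphic function without zeros on $\mathbb D$.
So we may assume that $\nu$ is as large as we wish. We have
$|\pi_\nu(g)1(z)|=|\tilde1(g)|\,|h(z,g0)^{-\nu}|$, and $h$ has no zero on
$\mathbb D\times\overline{\mathbb D}$. Also $\tilde1(a_t)$ is a large negative
power of $\prod\cosh t_j$. Hence
$$
f=\int_{H/L}\phi_x(g)\,\pi_\nu(g)1\,dg
$$
converges locally uniformly on $\mathbb D$. Since $\phi_x$ is spherical,
$\tilde f=\phi_x*\tilde1=b\,\phi_x$ with
$b=\int_{H/L}\phi_x(g)\tilde1(g^{-1})\,dg$. As $\tau\to\infty$ the mass of
$|\tilde1|$ concentrates at the origin, and $b/\int|\tilde1|\to1$. So $b\ne0$ for
large $\nu$, and $f/b$ extends $\Phi_x$. The homogeneous expansion of a
holomorphic function on the balanced domain $\mathbb D$ converges locally
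uniformly.
\end{proof}

In the range treated in \cite{Z02}, $\cU$ is the spherical transform of the
Segal-Bargmann transform divided by the square root of the Berezin symbol, up to
normalization and the sign of $x$. Theorem 9.1 of \cite{Z02} is thus a special
case. We now make (\ref{xi}) fully explicit.

\begin{theorem}\label{explicit}
\begin{enumerate}
\item In type BC, $\cP_\n^L\ne0$ exactly when $\n=\n(\mu)$ for a partition $\mu$,
where $\n(\mu)$ is $2\mu$, $(\mu_1,\mu_1,\dots,\mu_r,\mu_r)$, $(\mu,\mu)$ in the
classes I, II, III. One can take $p_\n(u)=\Omega_\mu(u^2)$ on $\br^r$, and then
$$
\|p_\n\|_\cF^2=\omega^{|\n|}\frac{(\gamma)_\mu}{d_\mu},\qquad
\xi_{\n,\nu}(x)=\frac{d_\mu}{(\gamma)_\mu}\,S_\mu(x;A,B,C).
$$
\item In type $\mathrm D_r$, $r\ge3$, let $\n=2\mu+(k^r)$ with $k\in\{0,1\}$ and
$(k^r)=(k,\dots,k)$. Take $p_\n(u)=(u_1\cdots u_r)^k\Omega_\mu(u^2)$ on $\br^r$.
Then
$$
\|p_\n\|_\cF^2=2^{|\n|}\frac{(\gamma)_{\mu+(k^r)}}{d_\mu},\qquad
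\xi_{\n,\nu}(x)=\frac{d_\mu\,(x_1\cdots x_r)^k}{(\gamma)_{\mu+(k^r)}}\,
S_\mu\big(x;A,k,\tfrac12\big).
$$
\end{enumerate}
\end{theorem}

The polynomials in (2) are all the $p_\n$, by
\cite[Lemma 4.1, Proposition 7.3]{Z02}. For most domains the description of the
$p_\n$ in (1) is due to Zhang \cite{Z02,Z10}. The following argument covers all
of them at once.

\begin{proof}
(1) Let $q_\mu\in\cP^L$ have restriction $\Omega_\mu(u^2)$. The top terms in $x$
of (\ref{genf}) sum to the reproducing kernel (\ref{fock}). Hence the $q_\mu$ are
orthogonal in the Fock space, with
$\|q_\mu\|_\cF^2=\omega^{2|\mu|}(\gamma)_\mu/d_\mu$.

Let $\nu$ give a regular triple. By (\ref{genf}) and (\ref{coef}), the
coefficient of $q_\mu$ in $f\in\cP^L$ is
$d_\mu(\gamma)_\mu^{-1}\int\cU f\cdot S_\mu\,dM$. So Theorem \ref{orth} gives
$\cU q_\mu=S_\mu/((\alpha)_\mu(\beta)_\mu)$. Thus the $q_\mu$ are orthogonal in
$\Hnu$ as well, and
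$$
\|q_\mu\|_\cF^2\big/\|q_\mu\|_\nu^2
=\omega^{2|\mu|}(\alpha)_\mu(\beta)_\mu=(\nu)_{\n(\mu)},
$$
the last equality by (\ref{abg}). Therefore
$\langle q_\mu,f\rangle_\cF=(\nu)_{\n(\mu)}\langle q_\mu,f\rangle_\nu$ for all
$f\in\cP^L$. If $\langle q_\mu,p_\n\rangle_\cF\ne0$, then Theorem \ref{FK} yields
$(\nu)_\n=(\nu)_{\n(\mu)}$ identically in $\nu$. But the polynomial $(\nu)_\n$
determines $\n$: its smallest zero is $1-n_1$, and one continues row by row. So
$q_\mu\in\cP_{\n(\mu)}$. Since the $q_\mu$ are a basis of $\cP^L$, (1) follows
from (\ref{genf}).

(2) Let $\Delta=x_1\cdots x_r$, and let $\cD_k$ be the operator of type BC with
the triple $(A,k,\frac12)$. On even polynomials $\cD=\cD_0$. The polynomial
$\cD\Delta$ is odd in every variable and has top term $r\Delta$, so
$\cD\Delta=r\Delta$. Moreover
$\Delta(x\pm\ep_j)/\Delta(x)=(1\pm x_j)/(\pm x_j)$. Hence
$\cD(\Delta p)=\Delta\,(\cD_1+r)p$ for even $p$. By (\ref{xi}) and Proposition
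\ref{gen},
$$
\|p_\n\|_\cF^2\,\xi_{\n,\nu}=2^{|\n|}\Delta^kS_\mu(x;A,k,\tfrac12).
$$
For $k=0$ the norm follows by comparing
$\int|\xi_{\n,\nu}|^2dM=(\nu)_\n/\|p_\n\|_\cF^2$ with Theorem \ref{orth}. By the
Cayley identity \cite[Lemma 4.3]{Z02}, passing to $k=1$ multiplies the squared
Fock norm by
$$
\prod_j\big(2\theta(r-j)+1+2\mu_j\big)=2^r(\gamma)_{\mu+(1^r)}/(\gamma)_\mu .
\qedhere
$$
\end{proof}

\begin{remark}
In the two remaining types the polynomials to be inserted in (\ref{xi}) are
classical. In type A they are the spherical polynomials of the symmetric cone
\cite{FK}. In type $\mathrm D_2$ they come from spherical harmonics: $n_1-n_2=2k$
is even, and, in terms of the Jacobi polynomial $P_k$,
$$
p_\n(u)=(u_1u_2)^{|\n|/2}\,
P_k^{(\theta_--\frac12,\,\theta_+-\frac12)}\Big(\frac{u_1^2+u_2^2}{2u_1u_2}\Big).
$$
\end{remark}

\begin{corollary}
\begin{enumerate}
\item Let $\chi=1$. Then $\pi_\nu|_H\simeq L^2(D)$ if and only if
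$\nu>(r'-1)\frac{a'}2$ and, in addition, $\nu\ge\frac{\mathsf p}2-1$ in class I
or $\nu\ge\frac{\mathsf p-1}2$ in the classes II and III.
\item For a regular triple, the irreducible subrepresentations of $\pi_\nu|_H$
are the $\sigma_x$ with
$$
x_j=\min(A,B,C)+(j-1)\theta+k_1+\dots+k_j,\qquad k_j\in\mathbb N,\quad x_r<0 .
$$
For a singular triple of rank $n\ge1$ they are the $\sigma_{\iota(x)}$, where $x$
is given by the same rule in rank $n$ for the triple (\ref{derived}). The
restriction is irreducible if and only if the triple is singular of rank $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Different points of $\cX$ give inequivalent representations. So (1) asks when $M$
is equivalent to Lebesgue measure on $i\br^r/W$. Since $B,C\ge0$ for $\chi=1$,
this happens exactly when the triple is regular and $A\ge0$. By the Appendix,
$A=\frac12(\nu-\frac{\mathsf p}2+1)$ in class I, and $A=\nu-\frac{\mathsf p-1}2$
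in the other classes. Part (2) lists the atoms of $M$, and $M$ has a continuous
part unless $n=0$.
\end{proof}

\begin{example}
For $(\mathfrak e_{6(-14)},\mathfrak{sp}(2,2))$ we have $\theta=\frac32$ and
$(A,B,C)=(\frac{\nu-5}2,1,\frac32)$. The spectrum is $i\br^2$ for $\nu\ge5$. For
$3<\nu<5$ the line $(iy,\frac{\nu-5}2)$ is added. At $\nu=3$ only this line
remains, with the weight (\ref{w}) of the triple $(\frac12,\frac52,\frac32)$.

For $(\mathfrak e_{7(-25)},\mathfrak{su}^*(8))$ we have $\theta=2$. At $\nu=8$
the spectrum is the plane $(iy_1,iy_2,0)$, with the triple $(2,2,\frac12)$. At
$\nu=4$ it is the line $(iy,-2,0)$, with the triple $(2,4,\frac12)$.

For the tensor product $\pi_4\otimes\overline{\pi_\nu}$ of $\mathfrak e_{7(-25)}$,
with $\nu\ne0$, we have $n=1$, and the triple (\ref{derived}) is
$(\frac{\nu+3}2,\frac{21-\nu}2,\frac{\nu-3}2)$. There is one continuous family,
and one discrete component for each $k\in\mathbb N$ with $2k<\nu-21$.

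For $(\mathfrak{su}(r,r+b),\mathfrak{so}(r,r+b))$ with $r\ge2$ and $\nu=1$ we
have $n=1$ and $A'=\frac{2-b}4$. So there are discrete components exactly when
$b>2$, in agreement with \cite{S2}.
\end{example}

\section*{Appendix: Root data of the real bounded symmetric domains}

The table follows the classification in \cite{Loos}. A dash means that $r=1$. In
the first row $V$ is a simple Euclidean Jordan algebra, and $V=\br$ is counted
there. In the last row $D$ is a complex domain with the invariants $r,a',b'$.

\begin{center}\small
\begin{tabular}{|c|l|l|c|c|c|c|c|}\hline
&$\mathfrak g$&$\mathfrak h$&$2\theta_-,\,2\theta_+$&$m_1$&$m_2$&$a'$&$\mathsf p$\\ \hline
I&tube type&$\mathfrak{str}(V)$&$a',\,0$&0&0&$a'$&$2+a'(r-1)$\\
I&$\mathfrak{su}(r,r+b)$&$\mathfrak{so}(r,r+b)$&$1,\,1$&$b$&0&2&$2r+b$\\
I&$\mathfrak{so}^*(4r)$&$\mathfrak{so}(2r,\bc)$&$2,\,2$&0&0&4&$4r-2$\\
I&$\mathfrak{so}^*(4r+2)$&$\mathfrak{so}(2r+1,\bc)$&$2,\,2$&2&0&4&$4r$\\
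I&$\mathfrak{so}(2,p+q)$&$\mathfrak{so}(1,p)\oplus\mathfrak{so}(1,q)$&$p-1,\,q-1$&0&0&$p+q-2$&$p+q$\\
I&$\mathfrak e_{6(-14)}$&$\mathfrak{sp}(2,2)$, $r=2$&$3,\,3$&4&0&6&12\\
I&$\mathfrak e_{7(-25)}$&$\mathfrak{su}^*(8)$, $r=3$&$4,\,4$&0&0&8&18\\ \hline
II&$\mathfrak{su}(2r,2r+2b)$&$\mathfrak{sp}(r,r+b)$&$4,\,4$&$4b$&3&2&$4r+2b$\\
II&$\mathfrak{sp}(2r,\br)$&$\mathfrak{sp}(r,\bc)$&$2,\,2$&0&2&1&$2r+1$\\
II&$\mathfrak{so}(2,p)$&$\mathfrak{so}(1,p)$&--&0&$p-1$&$p-2$&$p$\\
II&$\mathfrak e_{6(-14)}$&$\mathfrak f_{4(-20)}$&--&8&7&6&12\\ \hline
III&$\mathfrak h\oplus\mathfrak h$&Hermitian&$a',\,a'$&$2b'$&1&$a'$&$2+a'(r-1)+b'$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{DOZ} M.~Davidson, G.~\'Olafsson and G.~Zhang, \emph{Laplace and
Segal-Bargmann transforms on Hermitian symmetric spaces and orthogonal
polynomials}, J. Funct. Anal. \textbf{204} (2003), 157--195.

\bibitem{vD} J.~F. van Diejen, \emph{Properties of some families of
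hypergeometric orthogonal polynomials in several variables}, Trans. Amer. Math.
Soc. \textbf{351} (1999), 233--270.

\bibitem{vDE} J.~F. van Diejen and E.~Emsiz, \emph{Difference equation for the
Heckman-Opdam hypergeometric function and its confluent Whittaker limit}, Adv.
Math. \textbf{285} (2015), 1225--1240; arXiv:1411.0463.

\bibitem{DH} G.~van Dijk and S.~C. Hille, \emph{Canonical representations related
to hyperbolic spaces}, J. Funct. Anal. \textbf{147} (1997), 109--139.

\bibitem{Du} C.~F. Dunkl, \emph{Integral kernels with reflection group
invariance}, Canad. J. Math. \textbf{43} (1991), 1213--1227.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing
kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990),
64--89.

\bibitem{FW} J.~Faraut and M.~Wakayama, \emph{Hermitian symmetric spaces of tube
type and multivariate Meixner-Pollaczek polynomials}, arXiv:0812.1292.

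\bibitem{Gu} R.~A. Gustafson, \emph{A generalization of Selberg's beta integral},
Bull. Amer. Math. Soc. \textbf{22} (1990), 97--105.

\bibitem{HS} G.~Heckman and H.~Schlichtkrull, \emph{Harmonic analysis and special
functions on symmetric spaces}, Academic Press, 1994.

\bibitem{HOS} T.~Honda, H.~Oda and N.~Shimeno, \emph{Inversion formula for the
hypergeometric Fourier transform associated with a root system of type $BC$},
arXiv:2007.08281.

\bibitem{Ka} J.~Kaneko, \emph{Selberg integrals and hypergeometric functions
associated with Jack polynomials}, SIAM J. Math. Anal. \textbf{24} (1993),
1086--1110.

\bibitem{KS} B.~Kr\"otz and R.~J. Stanton, \emph{Holomorphic extensions of
representations II: geometry and harmonic analysis}, Geom. Funct. Anal.
\textbf{15} (2005), 190--245.

\bibitem{La} M.~Lassalle, \emph{Une formule du bin\^ome g\'en\'eralis\'ee pour
les polyn\^omes de Jack}, C. R. Acad. Sci. Paris S\'er. I \textbf{310} (1990),
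253--256.

\bibitem{Loos} O.~Loos, \emph{Bounded symmetric domains and Jordan pairs},
University of California, Irvine, 1977.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials},
second ed., Clarendon Press, Oxford, 1995.

\bibitem{MS} S.~Merigon and H.~Sepp\"anen, \emph{Branching laws for discrete
Wallach points}, arXiv:0906.5580.

\bibitem{N01} Yu.~A. Neretin, \emph{Index hypergeometric transform and imitation
of analysis of Berezin kernels on hyperbolic spaces}, arXiv:math/0104035.

\bibitem{N02} Yu.~A. Neretin, \emph{Plancherel formula for Berezin deformation of
$L^2$ on Riemannian symmetric space}, J. Funct. Anal. \textbf{189} (2002),
336--408; arXiv:math/9911020.

\bibitem{Ok} A.~Okounkov, \emph{BC-type interpolation Macdonald polynomials and
binomial formula for Koornwinder polynomials}, Transform. Groups \textbf{3}
(1998), 181--207.

\bibitem{OO} A.~Okounkov and G.~Olshanski, \emph{Limits of $BC$-type orthogonal
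polynomials as the number of variables goes to infinity}, Contemp. Math.
\textbf{417} (2006), 281--318; arXiv:math/0606085.

\bibitem{Op} E.~M. Opdam, \emph{Harmonic analysis for certain representations of
graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem{S1} H.~Sepp\"anen, \emph{Branching of some holomorphic representations
of $SO(2,n)$}, arXiv:0907.0128.

\bibitem{S2} H.~Sepp\"anen, \emph{Branching laws for minimal holomorphic
representations}, J. Funct. Anal. \textbf{251} (2007), 174--209.

\bibitem{Sh} N.~Shimeno, \emph{The Plancherel formula for spherical functions
with a one-dimensional $K$-type on a simply connected simple Lie group of
Hermitian type}, J. Funct. Anal. \textbf{121} (1994), 330--388.

\bibitem{St} J.~V. Stokman, \emph{On BC type basic hypergeometric orthogonal
polynomials}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1527--1579.

\bibitem{Wo} J.~A. Wolf, \emph{Harmonic analysis on commutative spaces}, Amer.
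Math. Soc., 2007.

\bibitem{Z00} G.~Zhang, \emph{Berezin transform on line bundles over bounded
symmetric domains}, J. Lie Theory \textbf{10} (2000), 111--126.

\bibitem{Z01} G.~Zhang, \emph{Tensor products of minimal holomorphic
representations}, Represent. Theory \textbf{5} (2001), 164--190.

\bibitem{Z02} G.~Zhang, \emph{Branching coefficients of holomorphic
representations and Segal-Bargmann transform}, J. Funct. Anal. \textbf{195}
(2002), 306--349. Statements are numbered as in the arXiv version of October 2001.

\bibitem{Z05} G.~Zhang, \emph{Spherical transform and Jacobi polynomials on root
systems of type BC}, arXiv:math/0503735.

\bibitem{Z10} G.~Zhang, \emph{Degenerate principal series representations and
their holomorphic extensions}, Adv. Math. \textbf{223} (2010), 1495--1520;
arXiv:0711.1480.

\end{thebibliography}

\end{document}
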